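\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathbf i}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\D}{\mathcal D_n}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Vc}{V_{\mathrm{cl}}}

\title{Efficient Quasi-Bayes Inference in Latent Variable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

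\begin{abstract}
\noindent
Quasi-Bayes posteriors describe uncertainty about latent distributions, but it has not been known whether that description is valid in repeated samples. This paper proves a Bernstein--von Mises theorem for linear models with independent latent vectors, all of whose laws are unknown. With regularized optimal weights and Dirichlet process mixture priors, credible intervals for smooth functionals have root-$n$ length and exact asymptotic coverage. The limiting variance is the upper semicontinuous envelope of the semiparametric efficiency bound. The smoothness threshold for the functionals is sharp, and the latent characteristic functions may have zeros.
\end{abstract}

\section{Introduction}

Models of measurement error, skill formation and earnings dynamics express the observables as linear combinations of independent unobservables. Their conclusions are usually reported through functionals of the latent laws, such as the kurtosis of a permanent shock or the coefficient on a mismeasured regressor. When every latent law is left unspecified, these functionals are obtained by solving a nonlinear and possibly severely ill-posed inverse problem. It is then unclear how accurately they can be estimated and how to attach standard errors to them.

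Kankanala (2023a) proposed to combine characteristic function restrictions with Dirichlet process Gaussian mixture priors, and derived contraction rates for the resulting quasi-posterior. That paper asks whether the information in these moments can be used more efficiently. It also leaves open whether optimally weighted credible sets have frequentist coverage, as they do in the parametric theory of Chernozhukov and Hong (2003).

This paper answers both questions for linear models with known loadings and independent latent vectors. There are four results.
\begin{enumerate}
\item In a rapidly decaying Fourier norm, the linearized model has closed range and a finite dimensional kernel (Theorem~\ref{t1}). Recovering all latent laws jointly is therefore locally as stable, up to that kernel, as recovering each one when the others are known. Zeros of the characteristic functions are allowed.
\item The optimally weighted quasi-posterior of any sufficiently smooth functional is asymptotically normal, and its credible sets have exact asymptotic coverage (Theorem~\ref{t2}). The latent densities need not be smooth, and no frequency cutoff is used.
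\item The limiting variance is the upper semicontinuous envelope of the semiparametric efficiency bound of the full model (Theorem~\ref{t3}). In this sense the characteristic function restrictions exhaust the information in the likelihood.
\item Apart from a boundary case, the order of smoothness that we require of the functional is necessary for regular root-$n$ estimation throughout the model (Theorem~\ref{t4}).
\end{enumerate}
As a special case, suppose that the latent vectors are sub-Gaussian and that each has a density bounded below on some ball. Then one procedure gives valid intervals for all their moments, with no assumption on any characteristic function.

Section~\ref{s2} describes the models and the procedure. Section~\ref{s3} gives the assumptions and the stability theorem, Section~\ref{s4} the results on inference, and Section~\ref{s5} their limits. All proofs are in the Appendix.

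\subsection{Related Literature}

Identification in these models goes back to Kotlarski (1967) and Kagan, Linnik and Rao (1973), whose finite difference argument we use. Evdokimov and White (2012) allow certain zeros. Rates for the latent densities are given by Li and Vuong (1998), Bonhomme and Robin (2010), Kurisu and Otsu (2022), Capitao-Miniconi, Gassiat and Leh\'ericy (2024), and Chen and Zhang (2025). Kato, Sasaki and Ura (2021) construct conservative confidence bands that are robust to zeros.

For functionals, Hausman et al.\ (1991) and Schennach (2004) obtain root-$n$ estimators from repeated measurements. They assume less than full independence and do not attain an efficiency bound for the model studied here. S\"ohl and Trabs (2012) prove efficiency when the error law is known. In parametric models, the efficiency of characteristic function moments is due to Feuerverger and McDunnough (1981). Regularized optimal weighting of a continuum of moments is due to Carrasco and Florens (2000), and a ridge version appears in Harchaoui, Bach and Moulines (2007).

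Bernstein--von Mises theorems for quasi-posteriors in conditional moment models are proved by Kato (2013) and Kankanala (2023b). For likelihood-based results see Castillo and Rousseau (2015), Nickl and S\"ohl (2019), and Rosa (2026). We know of no earlier theorem of this kind for Kotlarski's model or the nonparametric multi-factor model.

Several devices in our proofs are borrowed. Shifting the parameter along a least favorable direction is the method of Castillo and Rousseau (2015). Closedness of a sum of subspaces through compactness is familiar from Breiman and Friedman (1985) and Bickel et al.\ (1993). Our prior mass bound uses the moment matching of Ghosal and van der Vaart (2001). Deriving an efficiency bound from nearby distributions follows Chamberlain (1987).

\subsection{Notation}

We write $\ip{x}=(1+|x|^2)^{1/2}$ and $\ell=\log n$. The Fourier transform of a signed measure is $\hat\nu(u)=\int e^{\ii u'x}d\nu(x)$, its total variation is $\|\nu\|_1$, and $\star$ denotes convolution. The norm $\|f\|_{C^r}$ is the supremum of the derivatives of $f$ up to order $r$. Constants $c,C$ do not depend on $n$ and may change between occurrences.

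\section{Models and Procedures}\label{s2}

\subsection{Framework}

The data $\D=\{Y_1,\dots,Y_n\}$ are independent copies of
\begin{equation}\label{model}
Y=A_1X_1+\dots+A_KX_K=AX\in\R^L,\qquad K\ge2 .
\end{equation}
The matrix $A=(A_1,\dots,A_K)$ is known. The vectors $X_k\in\R^{d_k}$ are independent, and $d=\sum_kd_k$. A candidate $F=(F_1,\dots,F_K)$ for their laws has mean vector $\mu(F)\in\R^d$ and gives $Y$ the characteristic function $\psi_F(t)=\prod_k\hat F_k(A_k't)$. The true value is $F^0$. We write $\varphi_k=\hat F^0_k$, $\psi=\psi_{F^0}$, and $\PP$ for the law of $Y$.

\begin{example}[Repeated Measurements]
Let $Y=(X^*+\epsilon_1,X^*+\epsilon_2)$ with three independent components. This is Kotlarski's model. The components may be vectors.
\end{example}

\begin{example}[Earnings Dynamics]
Let wage growth be $Y_t=\epsilon_t+\eta_t-\eta_{t-1}$ for $1\le t\le L$, with $\eta_0=\eta_L=0$ and independent shocks. This is the multi-factor model estimated by Bonhomme and Robin (2010) and Kankanala (2023a).
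\end{example}

\begin{example}[Nonlinear Errors in Variables]\label{ex3}
Let $Y=(X^*+\epsilon_1,X^*+\epsilon_2,W)$, with independent blocks $(X^*,W)$, $\epsilon_1$ and $\epsilon_2$. No functional form is imposed on the dependence of the outcome $W$ on $X^*$.
\end{example}

Translating $X$ by an element of $\ker A$ leaves $Y$ unchanged, so locations must be normalized. Fix a matrix $N$ with $Nv=v$ for $v\in\ker A$, and consider
\begin{equation}\label{theta}
\theta(F)=\int g\big(x-N\mu(F)\big)\,dF_1(x_1)\cdots dF_K(x_K),\qquad\theta_0=\theta(F^0).
\end{equation}
The choice $N=I$ centers every factor. A suitable projection onto $\ker A$ centers only the measurement errors.

The procedure has two tuning constants, $\gamma>0$ and $\rho>0$. Let $\pi(t)=\exp(-2\ip{t}^\gamma)$. Let $H$ be the real Hilbert space of functions $f:\R^L\to\mathbb C$ with $f(-t)=\overline{f(t)}$ and inner product $\ip{f_1,f_2}=\int f_1\bar f_2\,\pi\,dt$. With $e_y(t)=e^{\ii t'y}$, define
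\[
\hat\psi=\frac1n\sum_{i=1}^ne_{Y_i},\qquad
\hat\Omega f=\frac1n\sum_{i=1}^n\ip{f,e_{Y_i}}e_{Y_i},\qquad
\G_n(F)=\sqrt n(\psi_F-\hat\psi).
\]
For a prior $\Pi$, the optimally weighted quasi-posterior is
\begin{equation}\label{post}
d\Pi(F\mid\D)\propto\exp\Big(-\tfrac12\big\langle\G_n(F),(\hat\Omega+\lambda)^{-1}\G_n(F)\big\rangle\Big)\,d\Pi(F),
\qquad\lambda=(\log n)^{-\rho}.
\end{equation}

\subsection{Classes of Priors}

We use independent Dirichlet process Gaussian mixtures:
\[
F_k=\mathcal N(0,\Sigma_k)\star P_k,\qquad(P_k,\Sigma_k)\sim\mathrm{DP}(\alpha_k)\otimes G_k .
\]
Two standard facts are needed (Ghosal and van der Vaart, 2017, Chapter 4). First, $P_k$ has a stick-breaking representation with independent atoms and independent beta variables. Second, for a finite partition into cells $I$, the masses $(P_k(I))_I$ are Dirichlet with parameters $(\alpha_k(I))_I$ and are independent of the conditional laws $P_k(\cdot\mid I)$.

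\section{Theory}\label{s3}

\subsection{Assumptions}

\begin{assumption}[Loadings]\label{a1}
$A$ has rank $L$. If symmetric matrices $S_k$ satisfy $\sum_kA_kS_kA_k'=0$, then every $S_k$ is zero.
\end{assumption}

The second part says that the latent covariance matrices are identified from that of $Y$. For scalar factors it is the rank condition of Bonhomme and Robin (2010), and it holds in all three examples. It implies that each $A_k$ is injective and that the ranges of $A_j$ and $A_k$ meet only at zero when $j\ne k$. After a change of basis for $X_k$, we take $A_k'A_k=I$.

\begin{assumption}[Latent Laws]\label{a2}
For a fixed $\chi\in(0,1)$ and each $k$:
\begin{enumerate}
\item[(i)] $\E\exp(|X_k|^\chi)<\infty$.
\item[(ii)] $\varphi_k\ne0$ almost everywhere, and for every $\eta>0$ the set $\{|u|\le T:|\varphi_k(u)|<e^{-\eta T^\gamma}\}$ has volume $o(T^{d_k})$ as $T\to\infty$.
\item[(iii)] Either (a) $\gamma>1$ and $F_k^0(dx)\ge c\,dx$ on some ball, or (b) $F_k^0(dx)\ge\exp(-C\ip{x}^C)\,dx$ on $\R^{d_k}$.
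\end{enumerate}
The class of all such $F^0$ is denoted by $\F_\gamma$.
\end{assumption}

\begin{remark}[On Zeros]
Part (ii) holds for every $\gamma$ if $|\varphi_k|$ has a polynomial lower bound. It holds for every $\gamma>2$ under the Gaussian lower bound of Kankanala (2023a).

It is automatic if $\E\exp(|X_k|^a)<\infty$ with $a>1$ and $\gamma>a/(a-1)$. In that case $\varphi_k$ is entire and $\log|\varphi_k(z)|\le C\ip{z}^{a/(a-1)}$. The minimum modulus theorem (Levin, 1964, Chapter I, Theorem 11) states that an entire $f$ with $f(0)=1$ satisfies $\log|f|\ge-C_\varepsilon\log\max_{|z|=2eT}|f(z)|$ on $\{|z|\le T\}$, outside discs whose radii sum to at most $\varepsilon T$. Applying it on each line through the origin gives (ii). In particular, $\gamma=3$ covers every sub-Gaussian law.
\end{remark}

\begin{assumption}[Prior]\label{a3}
Each $\alpha_k$ is a positive multiple of a finite mixture of nondegenerate Gaussian laws, and $G_k(\|\Sigma\|\le\varepsilon)\ge c\varepsilon^C$ for $\varepsilon\in(0,1)$. If $\gamma\ge2$, then $G_k$ is conditioned on $\|\Sigma\|\le1/\log n$.
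\end{assumption}

The condition on $G_k$ allows the pure Dirichlet process and the half-Cauchy scale prior in the application of Kankanala (2023a). It excludes inverse-Wishart priors.

Finally, fix an integer $p\ge1$. Let $\T_p$ be the Gevrey class of real functions $g$ such that, for some $C$ and some $\sigma\in(0,1/\gamma)$,
\begin{equation}\label{gev}
|\partial^\beta g(x)|\le C^{|\beta|+1}(|\beta|!)^\sigma\ip{x}^p\qquad\text{for all $x$ and all multi-indices $\beta$.}
\end{equation}
For every $\gamma$, it contains the polynomials of degree at most $p$ and the bounded band-limited functions. For $\gamma<1$ it also contains the logistic function and compactly supported bump functions.

\subsection{Stability}

Let $\Psi_k(t)=\prod_{j\ne k}\varphi_j(A_j't)$, and let $m_k$ be the density of the image of $|\Psi_k|^2\pi\,dt$ under $t\mapsto A_k't$. Let $\B$ be the real Hilbert space of $b=(b_1,\dots,b_K)$ with $b_k(-u)=\overline{b_k(u)}$ and
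\[
\|b\|^2=\sum_k\int|b_k|^2m_k\,du<\infty .
\]
When $b_k=\hat F_k-\varphi_k$, the $k$th term is the squared distance between the observable laws if only the $k$th factor is changed. It is thus the criterion of a researcher who knows all the other laws. The derivative of the model is
\[
D:\B\to H,\qquad Db(t)=\sum_kb_k(A_k't)\Psi_k(t).
\]
Let $\K\subset\B$ be the finite dimensional space of all $b$ with $b_k(u)=\varphi_k(u)(c_k+\ii v_k'u)$, where $c_k\in\R$ and $v\in\ker A$. For such $b$ we have $Db=(\sum_kc_k)\psi$.

\begin{theorem}[Stability]\label{t1}
Under Assumptions \ref{a1} and \ref{a2}(i)--(ii), the following hold.
\begin{enumerate}
\item[(a)] $D^*D-I$ is Hilbert--Schmidt, the range $\RR$ of $D$ is closed, and $\ker D=\{b\in\K:\sum_kc_k=0\}$.
\item[(b)] There is $\kappa>0$ such that, for every $F$ and $\Delta=(\hat F_k-\varphi_k)_k$,
\[
\|\psi_F-\psi-D\Delta\|\le C\|\Delta\|^{1+\kappa}.
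\]
\item[(c)] For every $u_0>0$ and every $F$ with $\|\Delta\|$ sufficiently small,
\[
\|\Delta\|\le C\Big(\|\psi_F-\psi\|+\max_k\sup_{|u|\le u_0}|\Delta_k(u)|\Big).
\]
\end{enumerate}
\end{theorem}

The reason is geometric. Under a rapidly decaying weight, a high frequency perturbation of the $k$th factor is visible mainly near the range of $A_k$. These ranges meet only at the origin, so perturbations of different factors cannot cancel at high frequencies.

\section{Main Results}\label{s4}

\subsection{Coverage}

Define $J:H\to L^2(\PP)$ by $Ja(y)=\ip{a,e_y}$. Its adjoint is $J^*s(t)=\E[s(Y)e^{\ii t'Y}]$. The closed subspace
\[
S=\{s\in L^2(\PP):J^*s\in\RR\}
\]
consists of the scores that preserve the factorization of $\psi$ to first order. The Appendix defines the derivative $\dot\theta(b)$ of (\ref{theta}) in a direction $b$ and shows that there is a unique $\iota^*\in S$ with
\begin{equation}\label{riesz}
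\E[\iota^*(Y)s(Y)]=\dot\theta(b)\qquad\text{whenever }J^*s=Db .
\end{equation}
It has mean zero. Put
\[
V=V(F^0)=\E[\iota^*(Y)^2],\qquad\hat\theta_n=\theta_0+\frac1n\sum_{i=1}^n\iota^*(Y_i).
\]

\begin{theorem}[Bernstein--von Mises]\label{t2}
There is $\rho_0$, depending only on $\gamma,\chi,p$ and the dimensions, with the following property. Suppose that Assumptions \ref{a1}--\ref{a3} hold and $\rho\ge\rho_0$. Then, for every $g\in\T_p$, the law of $\sqrt n(\theta(F)-\hat\theta_n)$ under (\ref{post}) converges weakly to $\mathcal N(0,V)$, in probability.

In particular, the posterior median equals $\hat\theta_n+o_{\PP}(n^{-1/2})$. If $V>0$, the equal-tailed credible interval of any level contains $\theta_0$ with probability tending to that level.
\end{theorem}

The result extends to families of functionals. For fixed $C$ and $\sigma<1/\gamma$, let $\mathbb T$ be the Banach space with norm $\sup_{\beta,x}|\partial^\beta g(x)|/(C^{|\beta|}(|\beta|!)^\sigma\ip{x}^p)$.

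\begin{corollary}[Simultaneous Inference]\label{c1}
Let $\vartheta\mapsto g_\vartheta$ be a smooth map from a compact cube $\Theta$ into $\mathbb T$, possibly vector valued. Under the hypotheses of Theorem~\ref{t2}, the posterior law of $\sqrt n(\theta_\vartheta(F)-\hat\theta_{n,\vartheta})$ and the sampling law of $\sqrt n(\hat\theta_{n,\vartheta}-\theta_{0,\vartheta})$ converge in $C(\Theta)$ to the same centered Gaussian law, the former in probability.
\end{corollary}

Taking $g_\vartheta$ to be translates of a fixed kernel gives credible bands for a smoothed latent density. Taking $g_\vartheta$ to be a moment function and applying the delta method gives intervals for a parameter defined as the unique, interior and nondegenerate root of $\E g_\vartheta(X)=0$. Regression coefficients in Example~\ref{ex3} are of this form.

\subsection{Efficiency}

For $F\in\F_\gamma$, consider the submodels $(1+\varepsilon h_k)\,dF_k$ with $h_k$ bounded and centered. Let $\Vc(F)$ be the supremum of their Cram\'er--Rao bounds for $\theta$, computed from the exact likelihood of $Y$. This is the classical semiparametric bound. Such bounds need not be attainable (Ritov and Bickel, 1990), and we compare $V$ with the bounds at nearby laws.

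Call a sequence $F^{(j)}\in\F_\gamma$ \emph{admissible} if three conditions hold: it converges weakly to $F^0$, its moments of order $2(p+d+1)$ are bounded, and the $o(T^{d_k})$ bound in Assumption~\ref{a2}(ii) is uniform in $j$.

\begin{theorem}[Efficiency]\label{t3}
Suppose that Assumption~\ref{a1} holds, $F^0\in\F_\gamma$ and $g\in\T_p$. Then:
\begin{enumerate}
\item[(a)] $\Vc(F^0)\le V(F^0)$.
\item[(b)] $\limsup_jV(F^{(j)})\le V(F^0)$ for every admissible sequence.
\item[(c)] $\lim_j\Vc(F^{(j)})=V(F^0)$ for some admissible sequence.
\end{enumerate}
\end{theorem}

Thus $V$ is the smallest function on $\F_\gamma$ that dominates $\Vc$ and is upper semicontinuous along admissible sequences. By the convolution theorem, the limit law of a regular estimator has variance at least $\Vc$ (Bickel et al., 1993). So no regular estimator with an upper semicontinuous asymptotic variance improves on $V$ at any point. The posterior median is such an estimator, by (\ref{riesz}), Le Cam's third lemma and part (b).

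\subsection{Sharpness}

The last result shows that the threshold $1/\gamma$ in (\ref{gev}) cannot be raised for a factor that is always observed with noise.

\begin{theorem}[Necessity of Smoothness]\label{t4}
Suppose that the range of $A_1$ is contained in that of $(A_2,\dots,A_K)$. Let $\theta(F)=\E_Fg(X_1-\E_FX_1)$, with $g$ measurable and of polynomial growth. If $\Vc(F)<\infty$ for every $F\in\F_\gamma$, then $g$ agrees almost everywhere with a function that satisfies (\ref{gev}) on each compact set, for every $\sigma>1/\gamma$.
\end{theorem}

\section{Conclusion}\label{s5}

With optimal weights, the quasi-posterior in a linear factor model gives valid and efficient inference for smooth functionals, although every latent law is nonparametric and the model may be severely ill-posed.

The results have limits. They assume known loadings and full independence of the blocks, and they are pointwise in $F^0$. Efficiency is meant in the sense of Theorem~\ref{t3}, and we do not claim that $V=\Vc$ at every law. Theorem~\ref{t4} concerns the whole class $\F_\gamma$. At a particular ordinary smooth law, functionals with finitely many derivatives can also be root-$n$ estimable, and they are not covered. Neither are irregular functionals, such as the value of a density at a point.

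\section*{References}
\begingroup\small\setlength{\parskip}{2pt}
Bickel, P., C. Klaassen, Y. Ritov and J. Wellner (1993). \emph{Efficient and Adaptive Estimation for Semiparametric Models}. Johns Hopkins University Press.

Blumenthal, R. and R. Getoor (1960). Some theorems on stable processes. \emph{Trans. Amer. Math. Soc.} 95.

Bonhomme, S. and J.-M. Robin (2010). Generalized non-parametric deconvolution with an application to earnings dynamics. \emph{Rev. Econ. Stud.} 77.

Breiman, L. and J. Friedman (1985). Estimating optimal transformations for multiple regression and correlation. \emph{J. Amer. Statist. Assoc.} 80.

Capitao-Miniconi, J., E. Gassiat and L. Leh\'ericy (2024). Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.

Carrasco, M. and J.-P. Florens (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} 16.

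Castillo, I. and J. Rousseau (2015). A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} 43.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34.

Chen, L. and M. Zhang (2025). Faster uniform convergence rates for deconvolution estimators from repeated measurements. \emph{Econometric Theory} 41.

Chernozhukov, V. and H. Hong (2003). An MCMC approach to classical estimation. \emph{J. Econometrics} 115.

Evdokimov, K. and H. White (2012). Some extensions of a lemma of Kotlarski. \emph{Econometric Theory} 28.

Feuerverger, A. and P. McDunnough (1981). On the efficiency of empirical characteristic function procedures. \emph{J. Roy. Statist. Soc. B} 43.

Ghosal, S. and A. van der Vaart (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.} 29.

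Ghosal, S. and A. van der Vaart (2017). \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press.

Harchaoui, Z., F. Bach and E. Moulines (2007). Testing for homogeneity with kernel Fisher discriminant analysis. \emph{NIPS} 20.

Hausman, J., W. Newey, H. Ichimura and J. Powell (1991). Identification and estimation of polynomial errors-in-variables models. \emph{J. Econometrics} 50.

Kagan, A., Yu. Linnik and C. R. Rao (1973). \emph{Characterization Problems in Mathematical Statistics}. Wiley.

Kankanala, S. (2023a). Quasi-Bayes in latent variable models. arXiv:2311.06831.

Kankanala, S. (2023b). On Gaussian process priors in conditional moment restriction models. Preprint.

Kato, K. (2013). Quasi-Bayesian analysis of nonparametric instrumental variables models. \emph{Ann. Statist.} 41.

Kato, K., Y. Sasaki and T. Ura (2021). Robust inference in deconvolution. \emph{Quantitative Economics} 12.

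Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific J. Math.} 20.

Kurisu, D. and T. Otsu (2022). On the uniform convergence of deconvolution estimators from repeated measurements. \emph{Econometric Theory} 38.

Levin, B. Ya. (1964). \emph{Distribution of Zeros of Entire Functions}. American Mathematical Society.

Li, T. and Q. Vuong (1998). Nonparametric estimation of the measurement error model using multiple indicators. \emph{J. Multivariate Anal.} 65.

Nickl, R. and J. S\"ohl (2019). Bernstein--von Mises theorems for statistical inverse problems II: compound Poisson processes. \emph{Electron. J. Statist.} 13.

Ritov, Y. and P. Bickel (1990). Achieving information bounds in non and semiparametric models. \emph{Ann. Statist.} 18.

Rosa, P. (2026). Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939.

Schennach, S. (2004). Estimation of nonlinear models with measurement error. \emph{Econometrica} 72.

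S\"ohl, J. and M. Trabs (2012). A uniform central limit theorem and efficiency for deconvolution estimators. \emph{Electron. J. Statist.} 6.
\par\endgroup

\section{Appendix: Proofs}

In a bound of the form $\ell^C$, the exponent depends only on $\gamma,\chi,p$ and the dimensions. In particular, it does not depend on $\rho$. Such bounds are asserted for large $n$. We write $O(\ell^{-\infty})$ for a quantity that is $O(\ell^{-j})$ for every $j$.

For a function $f$ on $\R^L$, let $[f]_k(u)$ be the density of the image of $f\pi\,dt$ under $t\mapsto A_k't$. For $j\ne k$, let $[f]_{kj}(u,v)$ be the density of its image under $t\mapsto(A_k't,A_j't)$. The latter map is onto by Assumption~\ref{a1}. Note that $m_k=[|\Psi_k|^2]_k$ and that every derivative of $\Psi_k$ is bounded.

\begin{lemma}\label{l1}
There is $\kappa\in(0,1/8)$ such that, for all $\eta>0$ and $|\beta|\le r$,
\begin{align}
|\partial^\beta[f]_k(u)|+|\partial_u^\beta[f]_{kj}(u,v)|&\le C\|f\|_{C^r}\,e^{-(2-\eta)|u|^\gamma},\label{w1}\\
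|\partial_u^\beta[f]_{kj}(u,v)|&\le C\|f\|_{C^r}\,e^{-(1+4\kappa)(|u|^\gamma+|v|^\gamma)},\label{w2}\\
|\partial^\beta(1/m_k)(u)|&\le Ce^{(2+\eta)|u|^\gamma}.\label{w3}
\end{align}
\end{lemma}

\begin{proof}
Write a point of a fiber as $t=t_0+t_1$, where $t_0$ is the point of least norm. Then $t_0$ is linear in $u$, or in $(u,v)$, and $t_1$ ranges over a fixed subspace orthogonal to it. Every derivative of $\pi$ is bounded by $Ce^{-(2-\eta)|t_0|^\gamma-\eta|t_1|^\gamma/2}$. Since $|t_0|\ge|u|$, differentiation under the integral gives (\ref{w1}).

For the pair, $|t_0|\ge\max(|u|,|v|)$. Equality $|t_0|=|u|=|v|$ would put $t_0$ in the ranges of both $A_k$ and $A_j$, and so force $t_0=0$. Hence $2|t_0|^\gamma>|u|^\gamma+|v|^\gamma$ off the origin. By homogeneity, $2|t_0|^\gamma\ge(1+5\kappa)(|u|^\gamma+|v|^\gamma)$ for some $\kappa\in(0,1/8)$. This gives (\ref{w2}).

For $j\neq k$, the restriction of $A_j'$ to $\ker A_k'$ is onto. So $\Psi_k\ne0$ almost everywhere on each fiber of $A_k'$, and $m_k$ is positive and continuous. For large $|u|$, let $t$ be uniform on $\{A_ku+t_1:t_1\in\ker A_k',\ |t_1|\le\varepsilon|u|\}$. Then $A_j't$ lies in the ball of radius $2|u|$ and has density at most $C_\varepsilon|u|^{-d_j}$. By Assumption~\ref{a2}(ii), $|\Psi_k(t)|\ge e^{-\varepsilon|u|^\gamma}$ with probability at least $1/2$. Also $|t|\le(1+\varepsilon)|u|$. As $\varepsilon$ is arbitrary, $m_k(u)\ge c_\eta e^{-(2+\eta)|u|^\gamma}$ for every $\eta>0$. This bound, (\ref{w1}) and the chain rule give (\ref{w3}).
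\end{proof}

\begin{lemma}\label{l2}
Let $f_k$ be measurable complex functions with $\sum_kf_k(A_k't)=0$ almost everywhere. If each $f_k$ vanishes almost everywhere near the origin, then each vanishes almost everywhere. The same holds multiplicatively for functions with values in $\mathbb C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix $k$ and $h\in\R^{d_k}$. For each $j\ne k$ choose $t_j$ with $A_j't_j=0$ and $A_k't_j=h$. Differencing the identity with the steps $t_j$ removes every $f_j$ with $j\ne k$. So the difference of $f_k$ of order $K-1$ and step $h$ vanishes almost everywhere. For small $h$, this recurrence carries the value zero from a neighborhood of the origin along the progressions $u+h\mathbb Z$. Countably many such $h$ cover $\R^{d_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(a) Each map $b_k\mapsto b_k(A_k'\cdot)\Psi_k$ is an isometry, so $D$ is bounded. Moreover $(D^*f)_k=[f\bar\Psi_k]_k/m_k$ and
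\begin{equation}\label{normal}
(D^*Db)_k(u)=b_k(u)+\frac1{m_k(u)}\sum_{j\ne k}\int[\Psi_j\bar\Psi_k]_{kj}(u,v)\,b_j(v)\,dv .
\end{equation}
By (\ref{w2}) and (\ref{w3}), $|[\Psi_j\bar\Psi_k]_{kj}(u,v)|^2/(m_k(u)m_j(v))$ is integrable. Hence $D^*D-I$ is Hilbert--Schmidt. It follows that $D$ is bounded below on $(\ker D)^\perp$ and has closed range.

Suppose $Db=0$. Then $f_k=b_k/\varphi_k$ satisfies $\sum_kf_k(A_k't)=0$ almost everywhere and is integrable near the origin. Taking distributional Hessians there and using Assumption~\ref{a1} shows that each $f_k$ is affine near the origin. These affine functions satisfy the same identity on all of $\R^L$. Lemma~\ref{l2}, applied to the differences, shows that each $f_k$ is affine everywhere. Hermitian symmetry gives the stated form of the kernel.

(b) Expanding the product bounds the remainder pointwise by $C\sum_{j\ne k}|\Delta_j(A_j't)\Delta_k(A_k't)|$. On $\{|u|\le|v|\}$, (\ref{w2}) gives $[1]_{kj}\le Ce^{-(2+4\kappa)|u|^\gamma-4\kappa|v|^\gamma}$, and the symmetric bound holds on the complement. By (\ref{w3}), the squared norm of the remainder is therefore at most $C\|\Delta\|^2\sum_j\int|\Delta_j|^2e^{-4\kappa|v|^\gamma}dv$. Since $|\Delta_j|\le2$, H\"older's inequality gives
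\begin{equation}\label{holder}
\int|\Delta_j|^2e^{-4\kappa|v|^\gamma}dv\le4\int\big(|\Delta_j|^2e^{-3|v|^\gamma}\big)^\kappa e^{-\kappa|v|^\gamma}dv\le C\|\Delta\|^{2\kappa}.
\end{equation}

(c) An element of the finite dimensional space $\ker D$ is determined by its restriction to $\{|u|\le u_0\}$. So (a) gives $\|b\|\le C\|Db\|+C\sum_k\|b_k\|_{L^2(|u|\le u_0)}$. Take $b=\Delta$ and absorb the remainder from (b).
\end{proof}

Let $B:H\to\B$ be the Moore--Penrose inverse of $D$. It is bounded, and $DB$ is the orthogonal projection onto $\RR$. Define
\[
|b|_r=\max_k\max_{|\beta|\le r}\sup_u|\partial^\beta b_k(u)|\,e^{-|u|^\gamma/2},\qquad r_0=p+d+1 .
\]
By (\ref{w1}), $\|b\|\le C|b|_0$.

\begin{lemma}\label{l3}
If $b=Bf$, then $|\partial^\beta b_k(u)|\le C\|f\|_{C^r}e^{\eta|u|^\gamma}$ for all $|\beta|\le r$ and $\eta>0$.
\end{lemma}

\begin{proof}
Let $\|f\|_{C^r}=1$. Since $D^*Db=D^*f$, (\ref{normal}) gives
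\[
b_k(u)=\frac1{m_k(u)}\Big([f\bar\Psi_k]_k(u)-\sum_{j\ne k}\int[\Psi_j\bar\Psi_k]_{kj}(u,v)\,b_j(v)\,dv\Big).
\]
Lemma~\ref{l1}, the bound $\|b\|\le C$ and the Cauchy--Schwarz inequality yield $|\partial^\beta b_k|\le Ce^{(1-3\kappa)|u|^\gamma}$.

Now suppose that all $|b_j(v)|\le Ce^{a|v|^\gamma}$, with $a\in(0,1)$. The geometric mean of (\ref{w2}) and (\ref{w1}), with weights $a$ and $1-a$, bounds the kernel and its $u$-derivatives by
\[
C\exp\big(-[2-a(1-4\kappa)-\eta]|u|^\gamma-a(1+4\kappa)|v|^\gamma\big).
\]
For small $\eta$ this gives $|\partial^\beta b_k|\le Ce^{a(1-3\kappa)|u|^\gamma}$. Finitely many iterations prove the claim.
\end{proof}

Fix an even probability density $w$ such that $\hat w\ge0$ is smooth and supported in the unit ball, and $w(x)\le Ce^{-|x|^{1/2}}$. One may take the normalized square of the Fourier transform of an even nonnegative bump of Gevrey order $3/2$. By Poisson summation, $\sum_zw(x-z)=1$, where $z$ runs over the integer lattice.

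For $g\in\T_p$, on a Euclidean space of any dimension at most $d$, write $g(x)w(x-z)=\int\check g_z(u)e^{\ii u'x}du$. Call a probability measure $\nu$ \emph{tame} if $\int e^{|x|^\chi}d\nu\le\exp(\ell^{C_0+1})$. Here $C_0$ is the constant of Lemma~\ref{l6}, whose proof does not use the next two lemmas.

\begin{lemma}\label{l4}
Let $g\in\T_p$.
\begin{enumerate}
\item[(a)] For every $r$, $|\int\check g_z\,b\,du|\le C_r\ip{z}^{p-r}|b|_r$. Hence $g[b]:=\sum_z\int\check g_z\,b\,du$ converges when $|b|_{r_0}<\infty$. If $\int\ip{x}^pd|\nu|<\infty$, then $g[\hat\nu]=\int g\,d\nu$.
\item[(b)] There is $R_n=\ell^C$ such that $g^{(n)}=\sum_{|z|\le R_n}g\,w(\cdot-z)$ satisfies $\int|g-g^{(n)}|\,d\nu\le n^{-2}$ for every tame $\nu$. Its transform $\check g^{(n)}=\sum_{|z|\le R_n}\check g_z$ satisfies $|\check g^{(n)}(u)|\le\ell^Ce^{-2K|u|^\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Because $\hat w$ is smooth with compact support, $|\partial^\beta w(x)|\le C_j^{|\beta|+1}\ip{x}^{-j}$ for every $j$. Fix $\beta$. By Leibniz's rule, the derivatives of order $j$ of $x^\beta g(z+x)w(x)$ have $L^1$ norm at most $C^{j+1}(j!)^\sigma\ip{z}^p$. Optimizing over $j$ gives
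\[
\big|\partial^\beta\big(e^{\ii u'z}\check g_z(u)\big)\big|\le C\ip{z}^p\exp(-c|u|^{1/\sigma}).
\]
Since $1/\sigma>\gamma$, integration by parts proves the bound in (a). The formula for $g[\hat\nu]$ is Fubini's theorem. Summing the display over $|z|\le R_n$ bounds $\check g^{(n)}$.

Finally, $|g-g^{(n)}|\le C\ip{x}^p(e^{-c\sqrt{R_n}}+1\{|x|>R_n/2\})$. Markov's inequality completes (b) when $R_n$ is a large enough power of $\ell$.
\end{proof}

We can now define the derivative of $\theta$. Let $\mu^0=\mu(F^0)$, $\bar g(x)=g(x-N\mu^0)$, and
\[
g_k(x_k)=\E\big[\bar g(X)-\theta_0-(\E\nabla\bar g(X))'N(X-\mu^0)\bigm|X_k=x_k\big],\qquad
\dot\theta(b)=\sum_kg_k[b_k].
\]
Each $g_k$ belongs to $\T_p$. The derivative of $\theta$ along a submodel $(1+\varepsilon h_k)dF^0_k$ is $\sum_k\E[g_k(X_k)h_k(X_k)]$. For $b\in\K$,
\[
\dot\theta(b)=\sum_k\big(c_k\E g_k(X_k)+v_k'\E\nabla g_k(X_k)\big)=(v-Nv)'\E\nabla\bar g(X)=0 .
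\]
By Lemma~\ref{l4}(a), the truncated functional $b\mapsto\sum_k\int\check g_k^{(n)}b_k$ therefore has norm $O(\ell^{-\infty})$ on $\K$. Let $\dot\theta_n$ be its composition with the orthogonal projection onto $\K^\perp$. Then $\dot\theta_n$ vanishes on $\K$, and
\begin{equation}\label{thn}
\|\dot\theta_n\|\le\ell^C,\qquad|\dot\theta_n(b)-\dot\theta(b)|\le o(1)\,|b|_{r_0}.
\end{equation}
Put $a_n^0=B^*\dot\theta_n\in\RR$. Then $\|a^0_n\|\le\ell^C$, and $\ip{a_n^0,Db}=\dot\theta_n(b)$ for all $b$.

Let $\Omega=J^*J=\E\hat\Omega$ and $\|f\|_\lambda^2=\ip{f,(\Omega+\lambda)^{-1}f}$. Let $a_n$ minimize $\ip{a,(\Omega+\lambda)a}$ over $a\in a_n^0+\RR^\perp$, and let $V_n$ be the minimum. Put $s_n=Ja_n$ and $q_n=(\Omega+\lambda)a_n$. None of these objects is random.

\begin{lemma}\label{l5}
There is a unique $\iota^*\in S$ satisfying (\ref{riesz}). For large $\rho$, the following also hold.
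\begin{enumerate}
\item[(a)] $\E s_n(Y)=0$, $s_n\to\iota^*$ in $L^2(\PP)$, and $V_n\to V$.
\item[(b)] There is $b=b^{(n)}\in\B$, with $|b|_r$ bounded in $n$ for every $r$, such that $b_k(0)=0$, the vector $(-\ii\nabla b_k(0))_k$ is orthogonal to $\ker A$, and $\|Db-q_n\|_\lambda\le\ell^C\lambda^{1/(L+2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l3}, $|Be_y|_{r_0}\le C\ip{y}^{r_0}$. So (\ref{thn}) shows that $Ja_n^0(y)=\dot\theta_n(Be_y)$ converges in $L^2(\PP)$ to $\iota(y)=\dot\theta(Be_y)$. Let $\iota^*$ be the projection of $\iota$ onto $S$.

Since $Y$ has all moments, $\|J^*s\|_{C^r}\le C_r\|s\|$. Suppose $J^*s=Db$. Then $b-BJ^*s\in\K$, so $|b|_{r_0}<\infty$. Letting $n\to\infty$ in $\E[sJa_n^0]=\dot\theta_n(b)$ gives (\ref{riesz}). Uniqueness is immediate.

(a) We have $\psi=D(\varphi_1,0,\dots,0)$ and $(\varphi_1,0,\dots,0)\in\K$. Hence $\E s_n=\ip{a_n,\psi}=0$.

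Note that $S^\perp$ is the closure of $J\RR^\perp$, and that $\lambda\|a_n^0\|^2\to0$ for large $\rho$. Comparing $a_n$ with $a_n^0+a$ for fixed $a\in\RR^\perp$ gives $\limsup V_n\le\inf_a\|\iota+Ja\|^2=V$. On the other hand, $\|s_n\|^2\le V_n$. The projection of $s_n$ onto $S$ equals that of $Ja_n^0$, which tends to $\iota^*$. Both limits follow.

(b) The first order condition for $a_n$ says that $q_n=J^*s_n+\lambda a_n$ lies in $\RR$. Let $b^*=BJ^*s_n$. Its seminorms are bounded by Lemma~\ref{l3}. Projecting $q_n$ onto $\RR$ gives $Db^*=q_n-\lambda a_n^0$.

It follows that $Db^*-J^*s_n=\lambda(a_n-a_n^0)$ has norm at most $\lambda\|a_n\|\le\sqrt{\lambda V_n}$. This function is Lipschitz on the unit ball, uniformly in $n$. Its value at zero is therefore $O(\lambda^{1/(L+2)})$. As $J^*s_n(0)=0$, that value is $\sum_kb_k^*(0)$.

Put $b_k(u)=b_k^*(u)-\varphi_k(u)(b_k^*(0)+\ii v_k'u)$, with $v\in\ker A$ chosen to give the required orthogonality. Then
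\[
Db-q_n=-\lambda a_n^0-\Big(\sum_kb_k^*(0)\Big)\psi .
\]
Finally, $\|\lambda a_n^0\|_\lambda\le\sqrt\lambda\,\ell^C$, and $\|\psi\|_\lambda\le1$ because $\psi=J^*1$.
\end{proof}

Let $E_n$ be the event that $\|\hat\Omega-\Omega\|\le\ell/\sqrt n$ and $\|\G_n(F^0)\|_\lambda\le\ell$. On this event,
\begin{equation}\label{weights}
\ip{f,(\hat\Omega+\lambda)^{-1}f}=\big(1+O(n^{-1/3})\big)\|f\|_\lambda^2\qquad\text{uniformly in }f\in H .
\end{equation}

\begin{lemma}\label{l6}
The probability of $E_n$ tends to one. There is $C_0$, depending only on $\gamma,\chi$ and the dimensions, such that $\Pi(\A_n\mid\D)\to1$ uniformly on $E_n$, where
\[
\A_n=\Big\{\|\G_n(F)\|_\lambda\le\ell^{C_0},\quad\max_k\int e^{|x|}dP_k\le\exp(\ell^{C_0})\Big\}.
\]
\end{lemma}

\begin{proof}
The Hilbert--Schmidt norm of $\hat\Omega-\Omega$ has second moment $O(1/n)$. Also $\E\|\G_n(F^0)\|_\lambda^2\le\operatorname{tr}\Omega(\Omega+\lambda)^{-1}$.

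To bound this trace, approximate $e_Y$ by Taylor polynomials of degree $r-1$ on cubes of side $\delta$ that cover $[-1/\delta,1/\delta]^L$. This uses a space of dimension $C_r\delta^{-2L}$ and has mean squared error $C_r\delta^{2r}$. The trace is therefore at most $C_r(\delta^{-2L}+\delta^{2r}/\lambda)$. With $\delta=\ell^{-1/(2L)}$ and $r$ large, this is $O(\ell)$. Markov's inequality proves the first claim.

Next we show that $\Pi(\|\psi_F-\psi\|\le1/n)\ge\exp(-\ell^C)$. Condition $F_k^0$ on the ball of radius $\ell^{2/\chi}$, which changes it by $O(e^{-\ell^2})$ in total variation. By Carath\'eodory's theorem, a probability measure with at most $\ell^C$ atoms in that ball has the same moments up to degree $\lceil10\ell^{2/\chi+2/\gamma}\rceil$. By Taylor's formula, its transform is within $O(e^{-\ell^2})$ of $\varphi_k$ on $\{|u|\le\ell^{2/\gamma}\}$. The $\pi$-measure of $\{|t|>\ell^{2/\gamma}\}$ is also $O(e^{-\ell^2})$.

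It thus suffices that $\|\Sigma_k\|\le n^{-2}$ and that at most $\ell^C$ initial atoms and stick-breaking variables of $P_k$ lie within $n^{-2}$ of prescribed values. These events are independent, and each has probability at least $\exp(-\ell^C)$. This proves the prior mass bound.

On $E_n$, every $F$ with $\|\psi_F-\psi\|\le1/n$ has $\|\G_n(F)\|_\lambda\le\ell+1$. So the normalizing constant of (\ref{post}) is at least $\exp(-\ell^C)$. Where the first condition in $\A_n$ fails, the quasi-likelihood is at most $\exp(-\ell^{2C_0}/4)$. The second fails with prior probability at most $C\exp(-\ell^{C_0})$, by Markov's inequality. Take $C_0$ large.
\end{proof}

Let $\zeta=\zeta(F)$ be the orthogonal projection of $\mu(F)-\mu^0$ onto $\ker A$. Let $\tilde F_k$ be $F_k$ translated by $-\zeta_k$. Then $\psi_{\tilde F}=\psi_F$ and $\theta(\tilde F)=\theta(F)$. From now on, $\Delta_k$ is the Fourier transform of $\tilde F_k-F_k^0$.

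\begin{lemma}\label{l7}
Uniformly on $E_n$ and over $\A_n$, the following hold.
\begin{enumerate}
\item[(a)] $|\zeta|\le\ell^C$ and $\|\Delta\|\le\ell^C/\sqrt n$.
\item[(b)] $\theta(F)-\theta_0=\dot\theta_n(\Delta)+o(n^{-1/2})$.
\item[(c)] There is $\varepsilon\in(0,1)$ such that $\|\Sigma_k\|\le\ell^{-\varepsilon}$, and $P_k(I)\ge n^{-o(1)}$ for every cube $I$ of side $\ell^{-\varepsilon}$ with $I-\zeta_k\subset O_k$. Here $O_k$ is the ball of Assumption~\ref{a2}(iii)(a) in that case, and the centered ball of radius $\ell^\varepsilon$ in case (iii)(b).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Omega$ is bounded, $\|\psi_F-\psi\|\le\ell^C/\sqrt n$. We also have $|\psi_F(t)|\le\exp(-t'A_k\Sigma_kA_k't/2)$. The norm of the right side tends to zero as $\|\Sigma_k\|\to\infty$, so $\Sigma_k$ is bounded. Jensen's inequality gives $|\zeta|\le C\ell^{C_0}$. Consequently the laws $\tilde F_k$ and $F_k^0$, their products, and the images of these under $A$ are all tame.

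Apply Lemma~\ref{l4}(b) to the real and imaginary parts of $y^\beta e^{\ii t'y}$, for $|\beta|\le2$ and $|t|\le1$. It shows that $\psi_F-\psi$ and its first two derivatives are bounded by $\ell^C/\sqrt n$ on the unit ball. Since $\mu(\tilde F)-\mu^0$ is orthogonal to $\ker A$, it obeys the same bound.

Choose $u_0\le1$ with $|\psi|\ge1/2$ on $\{|t|\le u_0\}$. On that ball, $\nabla^2\log\psi_F(t)$ is the sum over $k$ of $A_kS_kA_k'$, where $S_k$ is the Hessian of the log characteristic function of $\tilde F_k$ at $A_k't$. By Assumption~\ref{a1}, each $S_k$ is a fixed linear function of this sum. Taking $t=A_ku$ and integrating twice gives
\[
\sup_{|u|\le u_0}|\Delta_k(u)|\le\ell^C/\sqrt n .
\]
The same argument bounds the second moments of $\tilde F_k$.

Any sequence of such $\tilde F$ is thus tight. A weak limit $F'$ has $\psi_{F'}=\psi$, and $\hat F'_k=\varphi_k$ near the origin. Lemma~\ref{l2}, applied to the ratios $\hat F'_k/\varphi_k$, gives $F'=F^0$. By dominated convergence, $\|\Delta\|\to0$ uniformly. Theorem~\ref{t1}(c) now proves (a).

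(b) Taylor's formula gives
\[
\theta(\tilde F)=\int\bar g\,d\tilde F-\Big(\int\nabla\bar g\,d\tilde F\Big)'N(\mu(\tilde F)-\mu^0)+O(\ell^C/n).
\]
Expand the product measure $\tilde F$ in the differences $\tilde F_k-F^0_k$. By Lemma~\ref{l4}(b), (\ref{w3}) and Cauchy--Schwarz, a term with $j$ differences is at most $\ell^C\|\Delta\|^j+O(n^{-2})$. Hence
\[
\theta(F)-\theta_0=\sum_k\int g_k\,d(\tilde F_k-F_k^0)+O(\ell^C/n)=\sum_k\int\check g_k^{(n)}\Delta_k\,du+O(\ell^C/n).
\]
The last sum differs from $\dot\theta_n(\Delta)$ by $O(\ell^{-\infty})\|\Delta\|$.

(c) Let $T=\ell^{1/(2+2\gamma)}$, so that $e^{T^\gamma}=n^{o(1)}$. By (a) and (\ref{w3}),
\begin{equation}\label{band}
\int_{|u|\le T}|\Delta_k|\,du\le n^{-1/2+o(1)}.
\end{equation}
If $\gamma\ge2$, then $\|\Sigma_k\|\le1/\ell$ by assumption. If $\gamma<2$, let $v$ be a leading unit eigenvector of $\Sigma_k$. By Assumption~\ref{a2}(ii), $|\varphi_k|\ge e^{-T^\gamma}$ on at least half of $\{|u|\le T:|v'u|\ge T/2\}$. On that set $|\hat F_k|\le\exp(-\|\Sigma_k\|T^2/8)$. So (\ref{band}) gives $\|\Sigma_k\|\le16T^{\gamma-2}$.

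Let $w_T=T^{d_k}w(T\cdot)$. In both cases there is $\varepsilon_0\in(0,1)$ such that $\mathcal N(0,\Sigma_k)\star w_T$ has mass at most $\exp(-\ell^{\varepsilon_0})$ outside the ball of radius $\ell^{-\varepsilon_0}$. By (\ref{band}), the densities of $\tilde F_k\star w_T$ and $F_k^0\star w_T$ differ by at most $n^{-1/2+o(1)}$.

Let $\varepsilon<\varepsilon_0$, and let $I'$ be the cube concentric with $I-\zeta_k$ with one third of its side. Then
\[
P_k(I)\ge(F_k^0\star w_T)(I')-n^{-1/2+o(1)}-\exp(-\ell^{\varepsilon_0}).
\]
For small $\varepsilon$, Assumption~\ref{a2}(iii) makes the first term at least $\exp(-\ell^{\varepsilon_0/2})$.
\end{proof}

The next lemma produces a prescribed change in a characteristic function by moving mass between small cells, whatever the distribution within each cell. Fix a grid of cubes of side $\delta=\ell^{-\varepsilon}$.

\begin{lemma}\label{l8}
Let $b$ be as in Lemma~\ref{l5}(b). Let $\zeta_k\in\R^{d_k}$ and $\|\Sigma_k\|\le\ell^{-\varepsilon}$, and let $P_I$ be any probability measure on each grid cube $I$. Then there are real numbers $\xi_I$, measurable in these inputs and zero unless $I-\zeta_k\subset O_k$, such that $\xi_k=\sum_I\xi_IP_I$ has mass zero and first moment $-\ii\nabla b_k(0)$, and
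\[
\sum_I|\xi_I|\le n^{o(1)},\qquad
\big\|e^{-\ii u'\zeta_k-u'\Sigma_ku/2}\hat\xi_k-b_k\big\|_{L^2(m_k)}\le C\lambda .
\]
The bounds are uniform in the inputs.
\end{lemma}

\begin{proof}
Translating the grid, we may assume $\zeta_k=0$. Let $\omega$ be a smooth even cutoff that equals one on the unit ball and zero outside the ball of radius two. Let $U^\gamma=4\log(1/\lambda)$. By (\ref{w1}), replacing $b_k$ with $b_k\omega(\cdot/U)$ costs $O(\lambda)$ in $L^2(m_k)$.

Consider the signed measure with transform $b_k(u)\omega(u/U)e^{u'\Sigma_ku/2}$. It has the required mass and first moment. For every $r$ its density is bounded by $C_r\lambda^{-C'}\ip{x}^{-r}$, where $C'$ does not depend on $r$.

Restrict this measure to a ball of radius $R$, which will be of the order of a positive power of $\ell$. Restore its mass and first moment with point masses at the origin and at the coordinate vectors. These changes are $O(\ell^{-\infty})$ in total variation. Call the result $\nu$, so that $\|\nu\|_1\le C\lambda^{-C'}$. It remains to approximate $\nu$ while matching its moments up to some degree $m\ge1$.

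Let $Q$ be a cube made of grid cubes, with side at least $4dm^2\delta$. Let $f$ be a polynomial of degree at most $m$. A.~A.~Markov's inequality bounds each partial derivative of $f$ on $Q$ by $2m^2\sup_Q|f|$ divided by the side of $Q$. So $f$ oscillates by at most $\frac12\sup_Q|f|$ on each grid cube, and
\[
\sup_Q|f|\le2\max_{I\subset Q}\Big|\int f\,dP_I\Big| .
\]
By the Hahn--Banach theorem, a linear functional on these polynomials with norm $M$ for $\sup_Q|\cdot|$ is represented by some $\sum_{I\subset Q}\xi_IP_I$ with $\sum|\xi_I|\le2M$. Taking the solution of least Euclidean norm makes the choice measurable.

In case (iii)(b), take $R=\ell^{\varepsilon/2}$ and keep $m$ fixed. Tile space with cubes $Q$ of side $4dm^2\delta$ and represent each restriction $\nu|_Q$. Then $\sum|\xi_I|\le2\|\nu\|_1$. Taylor's formula on each $Q$ gives $|\hat\xi_k-\hat\nu|(u)\le C_m(\delta|u|)^{m+1}\|\nu\|_1$. For large $m$, its norm is $O(\lambda)$.

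In case (iii)(a), take one cube $Q\subset O_k$ with side bounded below, and $m=\lfloor c\delta^{-1/2}\rfloor$. Chebyshev's growth bound on lines through the center of $Q$ gives $\sup_{|x|\le R}|f|\le(CR)^m\sup_Q|f|$. So $\nu$ has a representation with $\sum|\xi_I|\le2(CR)^m\|\nu\|_1=n^{o(1)}$. Taylor's formula gives
\[
|\hat\xi_k-\hat\nu|(u)\le3(CR)^m\|\nu\|_1\frac{(R|u|)^{m+1}}{(m+1)!}.
\]
The norm of $|u|^{m+1}$ in $L^2(m_k)$ is at most $(Cm^{1/\gamma})^{m+1}$. The error therefore has norm at most $\|\nu\|_1(CR^2m^{1/\gamma-1})^{m+1}$. Since $\gamma>1$, the choice $R=m^{(1-1/\gamma)/3}$ makes it $O(\ell^{-\infty})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We work on $E_n$, and all estimates are uniform over $\A_n$. Let $Z(F)=\ip{a_n,\G_n(F)}$.

\emph{(i) Reduction to $Z$.} We have $\dot\theta_n(\Delta)=\ip{a_n,D\Delta}$ and $\|a_n\|\le C\lambda^{-1/2}$. Lemma~\ref{l7} and Theorem~\ref{t1}(b) give
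\begin{equation}\label{expand}
\sqrt n(\theta(F)-\theta_0)=\sqrt n\ip{a_n,\psi_F-\psi}+o(1)=Z(F)+\frac1{\sqrt n}\sum_{i=1}^ns_n(Y_i)+o(1).
\end{equation}
By Lemma~\ref{l5}(a), the normalized sum equals $\sqrt n(\hat\theta_n-\theta_0)+o_{\PP}(1)$. It remains to show that the posterior law of $Z$ tends to $\mathcal N(0,V)$.

\emph{(ii) A shift that nearly preserves the prior.} Partition each $\R^{d_k}$ into finitely many grid cubes and one remaining cell. Use enough cubes to include every $I$ with $I-\zeta_k\subset O_k$ for some $\zeta$ allowed by Lemma~\ref{l7}(a).

Condition on the matrices $\Sigma_k$ and on the laws $P_I=P_k(\cdot\mid I)$. The cell masses $p_I=P_k(I)$ then have a prior density proportional to $\prod_{k,I}p_I^{\alpha_k(I)-1}$. Moreover $\zeta$ is an affine function of these masses.

Fix $\tau\in\R$ and define a map $\Phi_\tau$ by $p_I\mapsto p_I+\tau\xi_I/\sqrt n$, with $\xi_I$ from Lemma~\ref{l8}. We set $\xi_I=0$ if $\zeta$ or some $\Sigma_k$ violates the bounds of Lemma~\ref{l7}.

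The increments depend on the masses only through $\zeta$. They preserve total mass. They also preserve $\zeta$, because the vector of first moments of the $\xi_k$ is orthogonal to $\ker A$. So $\Phi_\tau$ is a translation on each level set of $\zeta$. It is therefore injective and preserves Lebesgue measure on the affine hull of the simplices.

By Lemmas~\ref{l7}(c) and \ref{l8}, $\sum_I|\xi_I|/(\sqrt n\,p_I)\le n^{-1/2+o(1)}$ on $\A_n$. Hence $\Phi_\tau$ maps $\A_n$ into the parameter space and changes the prior density there by a factor $1+o(1)$.

\emph{(iii) The change in the quasi-likelihood.} The shift adds $\tau\tilde b_k/\sqrt n$ to the transform of $\tilde F_k$, where $|\tilde b_k|\le n^{o(1)}$ and $\|\tilde b-b\|\le C\lambda$.

Expand the product that defines $\G_n(\Phi_\tau F)$. Terms with two or more factors $\tilde b_k$ are at most $n^{-1/2+o(1)}$. In the linear terms, replacing the transforms of the $\tilde F_j$ with $\varphi_j$ costs at most $n^{o(1)}\|\Delta\|^\kappa$, by (\ref{w1}) and (\ref{holder}). Thus $\|\G_n(\Phi_\tau F)-\G_n(F)-\tau Db\|\le C\lambda$. Lemma~\ref{l5}(b) then gives
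\[
\|\G_n(\Phi_\tau F)-\G_n(F)-\tau q_n\|_\lambda\le\ell^C\lambda^{1/(L+2)}.
\]
Choose $\rho_0$ so that Lemma~\ref{l5} applies and the right side is $o(\ell^{-C_0})$. This is possible because the exponents do not depend on $\rho$.

Since $(\Omega+\lambda)^{-1}q_n=a_n$ and $\|q_n\|_\lambda^2=V_n$, we obtain
\begin{align*}
\|\G_n(\Phi_\tau F)\|_\lambda^2&=\|\G_n(F)\|_\lambda^2+2\tau Z(F)+\tau^2V_n+o(1),\\
Z(\Phi_\tau F)&=Z(F)+\tau V_n+o(1).
\end{align*}
By (\ref{weights}) and step (ii), every measurable $f\ge0$ satisfies
\begin{equation}\label{key}
\int f(Z)\,d\Pi(\cdot\mid\D)\ge(1+o(1))\int_{\A_n}f\big(Z+\tau V_n+o(1)\big)\,e^{-\tau Z-\tau^2V_n/2}\,d\Pi(\cdot\mid\D).
\end{equation}

\emph{(iv) The limit.} Take any sequence of samples in $E_n$. With $f=1$ and $\tau=\pm1$, (\ref{key}) and Lemma~\ref{l6} show that the posterior laws of $Z$ are tight. Any limit $\Lambda$ satisfies
\[
\int f\,d\Lambda\ge\int f(z+\tau V)\,e^{-\tau z-\tau^2V/2}\,d\Lambda(z)
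\]
for all $\tau$ and all continuous $f\ge0$ with compact support.

If $V>0$, this says that the measure $e^{z^2/(2V)}d\Lambda(z)$ dominates each of its translates. It is then translation invariant, so $\Lambda=\mathcal N(0,V)$. If $V=0$, then $\int e^{-\tau z}d\Lambda\le1$ for all $\tau$, so $\Lambda$ is the point mass at zero.

The claims about medians and intervals follow from convergence of quantiles and the central limit theorem for $\hat\theta_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The objects $\theta$, $a_n$, $s_n$, $\iota^*$ and $Z$ are bounded linear functions of $g\in\mathbb T$. So they commute with differentiation in $\vartheta$, and Theorem~\ref{t2} gives finite dimensional convergence by the Cram\'er--Wold device.

The sets $E_n$ and $\A_n$ do not depend on $g$. The remainders in (\ref{expand}) and (\ref{key}), and the bound $V_n\le\|Ja_n^0\|^2+\lambda\|a_n^0\|^2\le C$, are uniform over the unit ball of $\mathbb T$. Hence (\ref{key}) gives $\int_{\A_n}Z^2\,d\Pi(\cdot\mid\D)\le C\|g\|_{\mathbb T}^2$.

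Applied to the derivatives of $g_\vartheta$, this bounds the posterior second moment on $\A_n$ of every Sobolev norm of $\vartheta\mapsto Z_\vartheta$. Compact Sobolev embedding gives tightness in $C(\Theta)$. The same argument gives tightness of $\sqrt n(\hat\theta_{n,\vartheta}-\theta_{0,\vartheta})$. With dominated convergence, it also shows that $n^{-1/2}\sum_i(s_{n,\vartheta}-\iota_\vartheta^*)(Y_i)\to0$ in $C(\Theta)$, in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(a) A submodel has score $s=\E[\sum_kh_k(X_k)\mid Y]$. It satisfies $J^*s=Db$, where $b_k$ is the transform of $h_k\,dF_k^0$. By (\ref{riesz}), the derivative of $\theta$ is $\E[\iota^*s]$. Apply Cauchy--Schwarz.

For the other two parts we use a continuity property, with the index $j$ marking objects computed at $F^{(j)}$. Suppose that $F^{(j)}\to F^0$ weakly with bounded moments of order $2r_0$, and that $b^{(j)}\to b$ pointwise with $|b^{(j)}|_{r_0}$ bounded. Then
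\begin{equation}\label{cont}
\dot\theta^{(j)}(b^{(j)})\to\dot\theta(b).
\end{equation}
Indeed, $g_k^{(j)}\to g_k$ pointwise with common constants in (\ref{gev}). So the series in Lemma~\ref{l4}(a) converges term by term and is dominated.

(b) Along an admissible sequence, the marginals in Lemma~\ref{l1} converge locally uniformly, and its bounds hold uniformly for $r\le r_0$. Identify $L^2(m_k^{(j)})$ with $L^2$ through multiplication by $(m_k^{(j)})^{1/2}$. By (\ref{normal}) and dominated convergence, $D_j^*D_j-D^*D\to0$ in Hilbert--Schmidt norm. The kernels all have the same dimension, by Theorem~\ref{t1}(a). So the nonzero spectra are bounded away from zero and $\|B_j\|$ is bounded. Lemma~\ref{l3} therefore holds uniformly for $r\le r_0$.

We may assume $V(F^{(j)})>0$. Let $s^{(j)}$ be $\iota_j^*$ scaled to unit norm, and let $b^{(j)}=B_jJ_j^*s^{(j)}$. Then $|b^{(j)}|_{r_0}$ is bounded. Every subsequence has a further subsequence along which $b^{(j)}\to b\in\B$ pointwise and the signed measures $s^{(j)}d\PP_j$ converge weakly. By Cauchy--Schwarz, their limit is $s\,d\PP$ with $\|s\|\le1$. Passing to the limit gives $J^*s=Db$. By (\ref{riesz}) and (\ref{cont}),
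\[
V(F^{(j)})^{1/2}=\dot\theta^{(j)}(b^{(j)})\to\dot\theta(b)=\E[\iota^*s]\le V^{1/2}.
\]

(c) By (a) and (b), it suffices to find an admissible sequence with $\liminf\Vc(F^{(j)})\ge V$, and we may assume $V>0$. Choose $b$ with $Db=J^*\iota^*$, so that $\dot\theta(b)=V$. Since $\sum_kb_k(0)=\E\iota^*=0$, we may subtract an element of $\ker D$ and assume $b_k(0)=0$. By Lemma~\ref{l3}, each derivative of $b_k$ is at most $\exp(o(|u|^\gamma))$. The function $b_k$ need not be the transform of a measure. We make it one by adding a little noise to $X_k$.

Let $M=2r_0+d+1$. Let $\varrho$ be the convolution of $w$ with the density proportional to $\ip{x}^{-M}$ on $\R^{d_k}$. The latter is a Gaussian scale mixture. So $\varrho\asymp\ip{x}^{-M}$, and $\hat\varrho$ is nonnegative and supported in the unit ball. With $\varrho_i=i^{d_k}\varrho(i\,\cdot)$, define
\[
c_i=i^{-d-2}\Big(1+\max_{|\beta|\le M}\sup_{|u|\le2i}|\partial^\beta b_k(u)|\Big)^{-1},\qquad
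\Gamma_j=\Big(1-\sum_{i>j}c_i\Big)\varrho_j+\sum_{i>j}c_i\varrho_i .
\]
The densities $\Gamma_j$ tend weakly to the point mass at zero and have bounded moments of order $2r_0$. Since $\log(1/c_i)=o(i^\gamma)$ and $\hat\varrho_i(u)\ge1/2$ for $i\ge C|u|$,
\begin{equation}\label{low}
\inf_j\hat\Gamma_j(u)\ge c_\eta e^{-\eta|u|^\gamma}\qquad\text{for every }\eta>0 .
\end{equation}

The inverse transform of $b_k\omega(\cdot/i)$ is bounded by $Cc_i^{-1}i^{-2}\ip{x}^{-M}$. Convolution with $\varrho_i$ preserves this bound up to a constant and yields the inverse transform of $b_k\hat\varrho_i$. So $b_k\hat\Gamma_j$ is the transform of a function bounded by $C_j\ip{x}^{-M}$. The density of $F_k^0\star\Gamma_j$ is at least a positive multiple of $\ip{x}^{-M}$. Hence $b_k\hat\Gamma_j$ is the transform of $h_k\,d(F_k^0\star\Gamma_j)$ for a bounded centered $h_k$.

Consider the submodel through $(F_k^0\star\Gamma_j)_k$ in the direction $(h_k)_k$, and let $X^\circ$ denote the vector of added noise. The derivative of the observable characteristic function is $(J^*\iota^*)(t)\,\E e^{\ii t'AX^\circ}$. The score is therefore $\E[\iota^*(Y)\mid Y+AX^\circ]$, and the Fisher information is at most $V$. By (\ref{cont}), the derivative of $\theta$ tends to $\dot\theta(b)=V$. The Cram\'er--Rao bounds thus have lower limit at least $V$.

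It remains to lighten the tails. Multiply $\Gamma_j$ by $e^{-|x|^2/R_j^2}$, normalize, and recenter $h_k$. For fixed bounded $h_k$, the information and the derivative of $\theta$ are continuous in total variation weighted by $\ip{x}^{2r_0}$. So the lower limit is preserved if $R_j\to\infty$ fast enough. The multiplication convolves $\hat\Gamma_j\ge0$ with a narrow Gaussian density, which preserves (\ref{low}). The resulting laws belong to $\F_\gamma$ and form an admissible sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Fix $\sigma>1/\gamma$ and $\chi'\in(\chi,1)$. Give every factor the symmetric density $f=f_0\star\phi^2$, where $f_0\propto\exp(-|x|^{\chi'})$ and $\hat\phi\propto\exp(-\ip{u}^{1/\sigma})$.

The function $\hat\phi$ is analytic in a tube around the real space and is bounded there by $C\exp(-c|u|^{1/\sigma})$. Shifting the contour and using Leibniz's rule gives $|\partial^\beta\phi^2(x)|\le C^{|\beta|+1}(|\beta|!)^\sigma e^{-c|x|}$. Also $|\log f_0(x-y)-\log f_0(x)|\le|y|^{\chi'}$. Hence $f\asymp f_0$ and
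\begin{equation}\label{ratio}
|\partial^\beta f|\le C^{|\beta|+1}(|\beta|!)^\sigma f .
\end{equation}
The transform of $f_0$ is a multiple of an isotropic stable density, so it is at least $c\ip{u}^{-d-1}$ (Blumenthal and Getoor, 1960). The transform of $\phi^2$ is at least $c\exp(-C|u|^{1/\sigma})$. Since $1/\sigma<\gamma$, this $F$ belongs to $\F_\gamma$.

Let $\nu$ be a smooth function supported in a fixed ball, and let $|\beta|\ge2$. Perturb the density of $X_1$ in the direction $\partial^\beta\nu$. This preserves its mass and mean, so the derivative of $\theta$ is $\int g\,\partial^\beta\nu$.

Write $A_1=\sum_{j\ge2}A_jM_j$, so that $A_1't=\sum_{j\ge2}M_j'A_j't$. Comparing Fourier transforms shows that the perturbation of the law of $Y$ is the image under $A$ of
\[
\nu(x_1)\Big(\sum_{j\ge2}M_j'\nabla_{x_j}\Big)^\beta\prod_{j\ge2}f(x_j)\,dx .
\]
By (\ref{ratio}), the score is bounded by $C^{|\beta|+1}(|\beta|!)^\sigma\sup|\nu|$. Therefore
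\[
\Big|\int g\,\partial^\beta\nu\Big|\le\Vc(F)^{1/2}\,C^{|\beta|+1}(|\beta|!)^\sigma\sup|\nu| .
\]
On the ball, each distributional derivative $\partial^\beta g$ with $|\beta|\ge2$ is thus a measure of mass at most $C^{|\beta|+1}(|\beta|!)^\sigma$. Sobolev embedding turns these into pointwise bounds at the cost of a fixed number of derivatives, which only changes $C$.
\end{proof}

\end{document}
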